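\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathfrak F}
\newcommand{\un}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\ltr}{\triangleleft}
\newcommand{\rtr}{\triangleright}
\newcommand{\red}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
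\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Refl}{Refl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\mult}{mult}
\newcommand{\iEnd}{\underline{\End}}
\newcommand{\lmod}[2]{{#1}\text{-}\mathrm{mod}_{#2}}
\newcommand{\rmod}[2]{\mathrm{mod}_{#2}\text{-}{#1}}

\begin{document}

\title{Quantum character varieties and the free braided module category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the description, due to Ben-Zvi, Brochier and Jordan, of quantum character varieties of closed and marked surfaces in terms of braided module categories, quantum moment maps and quantum Hamiltonian reduction.

One application of excision shows that the annulus category is the free braided module category on one object. It therefore acts on every braided module category by composition of functors. The moment maps and the gluing formula then follow from Morita theory. Two clauses of the original statements are false without a further hypothesis; we give counterexamples and prove corrected forms.
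\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $G$-local system on a closed surface $S$ is a local system on the punctured surface $S^\circ$ with trivial monodromy around the puncture. This monodromy is a group-valued moment map \cite{AMM}, so the character stack of $S$ is a Hamiltonian reduction of that of $S^\circ$. Ben-Zvi, Brochier and Jordan quantized character stacks by means of the factorization homology $\int_S\cA$ of a braided tensor category $\cA$ \cite{BBJ1}. In \cite{BBJ2} they showed that the reduction survives quantization.

The difficulty lies in the category $\cU=\int_{Ann}\cA$, whose tensor product $\odot$ is defined by stacking annuli. One has to understand its modules, and the known route begins by analysing $\odot$. Our proof reverses the order:

\begin{itemize}
\item We cut the annulus along a ray away from the place where $\cA$ acts. Excision then describes $\cU$ as an $\cA$-module category, with one generator and one relation. That relation is one of the two axioms of a braided module category (Proposition~\ref{prop:cut}).
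\item Hence $\cU$ is the free braided module category on one object. Any braided module category is thus a category of functors out of $\cU$, and $\cU$ acts on it by precomposition. No coherence needs checking.
\item For rigid $\cA$, the same relation defines modules over the reflection equation algebra $\F$. This gives the equivalence $\cU\simeq\lmod{\F}{\cA}$, the moment maps and a formula for every $\cU$-action (Corollary~\ref{cor:action}). The formula for $\odot$ comes out as a special case.
\end{itemize}

\subsection{Braided modules and moment maps}

The first theorem is \cite[Theorem 3.11]{BBJ2}. It identifies the data that may be attached to a marked point.

\begin{theorem}\label{thm:modules}
For any braided tensor category $\cA$, the $2$-category of right $\cU$-module categories is equivalent to the $2$-category of braided $\cA$-module categories. The equivalence preserves the underlying $\cA$-module categories.
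\end{theorem}

Now let $\cA$ be rigid. An algebra homomorphism $\mu:\F\to B$ in $\cA$ is a \emph{quantum moment map} if
\begin{equation}\label{eq:moment}
\mult\circ(B\ot\mu)=\mult\circ(\mu\ot B)\circ\tau_B ,
\end{equation}
where $\tau_B:B\ot\F\to\F\ot B$ is the field goal transform \eqref{eq:tau}. The next theorem is \cite[Theorem 1.1]{BBJ2}.

\begin{theorem}\label{thm:moment}
Let $\cA$ be rigid, let $\cM$ be a braided module category, and let $m\in\cM$.
\begin{enumerate}
\item There is a canonical quantum moment map $\mu_m:\F\to\iEnd_\cA(m)$. It makes $\iEnd_\cA(m)$ an algebra in $\cU\simeq\lmod{\F}{\cA}$.
\item The object $m$ is an $\cA$-progenerator if and only if it is a $\cU$-progenerator. In that case $\cM\simeq\lmod{\iEnd_\cA(m)}{\cU}$ as $\cU$-module categories.
\item Under this equivalence, $X\in\cU$ acts by $N\mapsto N\ot_\F X$, where $\F$ acts on $N$ through $\mu_m$ and $\tau_N$.
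\end{enumerate}
Conversely, a quantum moment map $\mu:\F\to B$ makes $\lmod{B}{\cA}$ a braided module category, with the action in \textup{(3)}. The regular module is an $\cA$-progenerator, and its moment map is $\mu$.
\end{theorem}

In \cite{BBJ2} the converse is stated for every algebra homomorphism. That form is false (Example~\ref{ex:central}), and part (1) shows that \eqref{eq:moment} is necessary. The condition is the one used by Safronov \cite{Sa}.

\subsection{Marked and closed surfaces}

Let $\cA$ be rigid and balanced. Let $S$ be a connected oriented surface of finite type, let $i_x:D_x\to S$ be a parametrized disc centred at $x$, and put $S^\circ=S\setminus x$. Write $A_{S^\circ}=\iEnd_\cA(\cO_{S^\circ})$ for the internal endomorphism algebra of the distinguished object of $\int_{S^\circ}\cA$. Monodromy around $x$ gives a homomorphism $\mu:\F\to A_{S^\circ}$. The \emph{quantum Hamiltonian reduction} at an object $m$ of a braided module category $\cM$ is the algebra
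\[
A_{S^\circ}\red m=\Hom_\cA\bigl(\un,\ \iEnd_\cA(m)\ot_\F A_{S^\circ}\bigr).
\]
Since braided modules are right modules, we always write $\cM$ on the left. The opposite order is used in \cite[Theorem 1.2]{BBJ2}, which is the following result.

\begin{theorem}\label{thm:glue}
Mark $x$ by $\cM$, and let $m\in\cM$.
\begin{enumerate}
\item We have $\End(i_{x*}m)\cong\Hom_\cM(m,\,m\ot_\F A_{S^\circ})$, and there is a natural algebra homomorphism
\[
A_{S^\circ}\red m\longrightarrow\End(i_{x*}m).
\]
It is an isomorphism if $m$ is $\cA$-projective, for instance a progenerator. It is also an isomorphism if $m$ is compact and $A_{S^\circ}$ is a filtered colimit of dualizable objects of $\cU$.
\item If $m$ is an $\cA$-progenerator, then $\int_{(S,x)}(\cA,\cM)$ is equivalent to the category of $(\iEnd_\cA(m),A_{S^\circ})$-bimodules in $\cU\simeq\lmod{\F}{\cA}$.
\item The functor $\Gamma=\Hom(i_{x*}m,-)$, with values in right $(A_{S^\circ}\red m)$-modules, is equivariant for the mapping class group of $S$ relative to $D_x$.
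\end{enumerate}
\end{theorem}

In \cite{BBJ2} the two algebras in (1) are said to be isomorphic for every $m$. In Example~\ref{ex:hom} they have dimensions $3$ and $4$, so some hypothesis is needed. The first formula of (1) is the replacement valid for all $m$. Several marked points are treated in Section~\ref{sec:several}. For an unmarked surface we obtain:

\begin{corollary}\label{cor:closed}
Let $\epsilon:\F\to\un$ be the counit. Then $\int_S\cA$ is the category of $(\un,A_{S^\circ})$-bimodules in $\lmod{\F}{\cA}$, and
\[
\End(\cO_S)\cong\Hom_\cA\bigl(\un,\ A_{S^\circ}/\mu(\ker\epsilon)A_{S^\circ}\bigr).
\]
\end{corollary}

\subsection{Comparison with earlier work}

The argument of \cite{BBJ2} presents $\cU$ as a colimit of tensor categories and classifies the tensor functors out of it. It imports the equivalence $\cU\simeq\lmod{\F}{\cA}$ from \cite{BBJ1}. It then develops reconstruction theorems for tensor products, algebras and modules along a dominant tensor functor, and ends with a formula for Hom spaces in a relative tensor product. We need none of these four steps. Later treatments include Safronov's \cite{Sa}, based on a universal property of monoidal relative tensor products, the skein-theoretic one of \cite{GJS}, and the extension to cp-rigid categories in \cite{MWY}. Theorem~\ref{thm:modules} can also be approached through the presentation of the moperad of braids with a frozen strand \cite{CG}.

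Braided module categories come from \cite{En,Br}, and freeness has two precedents. Brochier proved it for tangles in the solid torus \cite{Br}. Salmasian, Savage and Shen \cite{SSS} proved the analogue of Theorem~\ref{thm:modules} for the affinization of a strict braided category, using presentations by generators and relations, and obtained freeness as a corollary. Theirs is the work closest to Section~\ref{sec:annulus}. What we add is that freeness can be read directly from excision, and that the remaining statements follow from it.

The supporting algebra is known, and we include its proofs to keep the argument complete. Lemma~\ref{lem:morita} is standard Morita theory \cite{Os,DSS,BBJ1}. Lemma~\ref{lem:F} goes back to \cite{Ma,DKM}; compare \cite[Theorem 4.9]{BBJ2}. Schauenburg \cite{Sch} proves the automatic invertibility in that lemma, and also classifies braidings on categories of modules by homomorphisms from the coend. Lemma~\ref{lem:handles} is a shortened form of the handle argument of \cite{BBJ1}. The final passage to bimodules is as in \cite{BBJ2}.

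\section{Factorization homology and the annulus}\label{sec:review}

\subsection{Assumptions}

Categories are locally presentable and linear over a field $k$, and $\bt$ is their Kelly--Deligne tensor product. Functors are cocontinuous unless they are introduced as right adjoints. We suppress associators, and we omit identity factors from morphisms when no confusion can arise. We call $\cA$ \emph{rigid} if it is compactly generated, its unit is compact, and its compact objects have duals.

\subsection{Factorization homology}

We use two standard properties \cite{AF,AFT}. Surfaces are framed, or oriented if $\cA$ is balanced.

\emph{Functoriality.} A disc is assigned $\cA$, and disjoint unions go to $\bt$. Embeddings induce functors, and homotopy classes of isotopies induce natural isomorphisms. The empty embedding gives an object $\cO_\Sigma\in\int_\Sigma\cA$.

For an open set $\Sigma\subset\mathbb C$ with the constant framing, a configuration of points labelled by objects of $\cA$ therefore gives an object of $\int_\Sigma\cA$, and a braid gives an isomorphism. A point labelled $X\ot Y$ may be replaced by a close pair, with $X$ on the left, which moves by translation. The braiding $\sigma_{X,Y}$ is the counterclockwise half-turn, in which $X$ passes below $Y$.

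\emph{Excision.} If $\Sigma$ is glued from $\Sigma_1$ and $\Sigma_2$ along a collar $P\times\mathbb R$, then
\[
\int_\Sigma\cA\simeq\int_{\Sigma_1}\cA\ \underset{\int_{P\times\mathbb R}\cA}{\bt}\ \int_{\Sigma_2}\cA,
\]
naturally in the decomposition. The same holds with marked points. A marked point with a parametrized disc is labelled by a right $\cU$-module $\cM$, and
\begin{equation}\label{eq:excision}
\int_{(S,x)}(\cA,\cM)\simeq\cM\bt_\cU\int_{S^\circ}\cA,\qquad i_{x*}m=m\bt\cO_{S^\circ}.
\end{equation}

\subsection{The annulus}

Let $Ann=\mathbb C\setminus0$. The product $u\odot v$ on $\cU=\int_{Ann}\cA$ places $u$ inside $v$. A thin sector about the positive real axis, the \emph{band}, gives a tensor functor $j:\cA\to\cU$. Every $\cU$-module is thereby an $\cA$-module. Carrying a point once counterclockwise around the origin gives a natural automorphism $\nu_X$ of $jX$.

The right action $u\ot X=u\odot jX$ pushes the annulus radially inwards and inserts a band outside it. Embeddings that preserve angles and radial order form convex sets. We may therefore confine the push, coherently, to a neighbourhood of the band.

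\section{The annulus as a free braided module category}\label{sec:annulus}

In this section $\cA$ need not be rigid.

\begin{definition}
Let $\cC$ be a right $\cA$-module category. A \emph{reflection} on $m\in\cC$ is a natural automorphism $e_X$ of $m\ot X$, for $X\in\cA$, such that
\begin{equation}\label{eq:refl}
e_{X\ot Y}=(e_X\ot Y)\,\sigma_{Y,X}\,(e_Y\ot X)\,\sigma_{Y,X}^{-1}.
\end{equation}
Objects with a reflection, and morphisms commuting with the reflections, form a category $\Refl(\cC)$, the reflective center of \cite{LWY}.

A \emph{braiding} on $\cC$ is a reflection $e_{m,-}$ on every object $m$, natural in $m$, such that
\begin{equation}\label{eq:braid}
e_{m\ot X,Y}=\sigma_{Y,X}\,(e_{m,Y}\ot X)\,\sigma_{X,Y}.
\end{equation}
We write $\Fun_{br}\subset\Fun_\cA$ for the full subcategory of $\cA$-linear functors that preserve $e$.
\end{definition}

These are the axioms of \cite[Definition 3.4]{BBJ2}, written for the inverse of the operator $E$ used there.

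\subsection{Cutting the annulus}

\begin{proposition}\label{prop:cut}
For every right $\cA$-module category $\cC$, the assignment
\[
\Fun_\cA(\cU,\cC)\longrightarrow\Refl(\cC),\qquad G\longmapsto\bigl(G(\un_\cU),G(\nu)\bigr)
\]
is an equivalence. Moreover, a natural transformation between functors out of $\cU$ is determined by its restriction along $j$.
\end{proposition}

\begin{proof}
Cut $Ann$ along the negative imaginary axis, and let $\cK$ be the category of the remaining disc. The band identifies $\cK$ with $\cA$ as a right $\cA$-module. Inserting a point from the left or the right bank of the cut gives two further actions on $\cK$, written $w\ltr X$ and $X\rtr w$ respectively.

Gluing a strip into the cut gives $\cU\simeq\cK\bt_{\cA\bt\cA^{rev}}\cA$ by excision. So a functor $\cU\to\cC$ is a bimodule functor $\cA\to\Fun(\cK,\cC)$. Evaluating at $\un$, this is a functor $G:\cK\to\cC$ with natural isomorphisms $\eta_{w,X}:G(w\ltr X)\to G(X\rtr w)$ such that
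\begin{equation}\label{eq:cocycle}
\eta_{w,X\ot Y}=\eta_{Y\rtr w,X}\circ\eta_{w\ltr X,Y}.
\end{equation}
Here $G$ is the restriction to $\cK$, and $\eta$ carries a point across the cut. Morphisms are the natural transformations of the functors $G$ that commute with $\eta$. This proves the last claim.

The band action is supported away from the cut, so the same description holds for $\cA$-linear functors, with $G$ and $\eta_{-,X}$ now $\cA$-linear. Such functors and transformations are determined by their values at $w=\un$. In particular $G=m\ot-$ for an object $m\in\cC$.

Let $\alpha$ be the clockwise arc of the unit circle from the left bank to the band. Let $\beta$ be the counterclockwise arc from the right bank to the band. These paths identify $\un\ltr X$ and $X\rtr\un$ with $X$, and hence identify both $w\ltr X$ and $X\rtr w$ with $X\ot w$. Thus $\eta_{w,X}=e_X\ot w$ for a natural automorphism $e_X$ of $m\ot X$. Running back along $\alpha$, crossing the cut and following $\beta$ is the loop $\nu$, so $e_X$ is the image of $\nu_X$.

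It remains to write out \eqref{eq:cocycle} at $w=\un$. It contains three suppressed constraints, which we claim become the following maps:
\[
\begin{array}{lcl}
\un\ltr(X\ot Y)\cong(\un\ltr X)\ltr Y&\quad\rightsquigarrow\quad&\sigma_{Y,X}^{-1}:X\ot Y\to Y\ot X,\\[2pt]
Y\rtr(\un\ltr X)\cong(Y\rtr\un)\ltr X&\rightsquigarrow&\sigma_{Y,X}:Y\ot X\to X\ot Y,\\[2pt]
X\rtr(Y\rtr\un)\cong(X\ot Y)\rtr\un&\rightsquigarrow&\id:X\ot Y\to X\ot Y.
\end{array}
\]
In each of the six configurations, $X$ lies just to the left of $Y$, near $-i$. To reach the band, a pair labelled $X\ot Y$ moves by translation. Otherwise the point inserted first moves first, and is pushed outwards along the band before the second one moves. If $Y$ moves first, or if the two move together, $X$ stays to the left of $Y$ throughout. If $X$ moves first, as in $(\un\ltr X)\ltr Y$ and $Y\rtr(\un\ltr X)$, it passes once above $Y$ and then stays to its right. That braid is $\sigma_{Y,X}^{-1}$, and the table follows.

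Substituting the table turns \eqref{eq:cocycle} into \eqref{eq:refl}.
\end{proof}

\subsection{Freeness and the action}

Taking $G=\id$ shows that $\nu$ satisfies \eqref{eq:refl}. A loop around both the origin and a point $X$ can be traversed by passing above $X$, circling the origin, and returning below $X$. In other words,
\[
jX\odot\nu_Y=\sigma_{Y,X}\,(\nu_Y\odot jX)\,\sigma_{X,Y}.
\]
Hence every right $\cU$-module is braided by $e_{m,X}=m\odot\nu_X$, and every $\cU$-linear functor is braided.

\begin{corollary}\label{cor:free}
For every braided module category $\cM$, evaluation at $\un_\cU$ is an equivalence $\Fun_{br}(\cU,\cM)\simeq\cM$.
\end{corollary}

\begin{proof}
An $\cA$-linear functor $G$ is braided when $G(e_{u,X})=e_{Gu,X}$ for all $u$ and $X$. If this holds for $u=\un_\cU$, then it holds for all $u=jW$ by \eqref{eq:braid}, and so for all $u$ by the last claim of Proposition~\ref{prop:cut}. Braided functors therefore correspond to the objects $(m,e_{m,-})$ of $\Refl(\cM)$. Since $e$ is natural in $m$, the full subcategory on these objects is $\cM$.
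\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
For a braided module category $\cM$, put $\widehat\cM=\Fun_{br}(\cU,\cM)$. Left multiplication by $u\in\cU$ is right $\cU$-linear, hence braided. So $\widehat\cM$ is a right $\cU$-module under precomposition:
\[
(G\cdot u)(v)=G(u\odot v).
\]
Evaluation $\widehat\cM\to\cM$ is an equivalence by Corollary~\ref{cor:free}. It is $\cA$-linear through the module constraints $G(jX)\cong G(\un_\cU)\ot X$. It is braided because $G(\nu_X)=e_{G(\un_\cU),X}$.

If $\cM$ comes from a $\cU$-module, then $m\mapsto m\odot-$ is a $\cU$-linear functor $\cM\to\widehat\cM$. It is a section of evaluation, and hence an equivalence. Both equivalences are natural in $\cM$, so $\cM\mapsto\widehat\cM$ is inverse to the passage from $\cU$-modules to braided modules.
\end{proof}

\begin{remark}
In \cite{BBJ2} categories are compactly generated and functors preserve compact objects. The theorem restricts to that setting, because the compact objects of $\cU$ are generated under finite colimits and retracts by the $jV$ with $V$ compact.
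\end{remark}

\section{Reconstruction and quantum moment maps}

\subsection{Morita theory}

Let $\cV$ be a tensor category and $\cC$ a right $\cV$-module category. For $m\in\cC$, let $[m,-]_\cV$ be the right adjoint of $m\ot-:\cV\to\cC$, and put $\iEnd_\cV(m)=[m,m]_\cV$. A right action of an algebra $B$ on $m$ is the same as a homomorphism $B\to\iEnd_\cV(m)$. We call $m$ \emph{$\cV$-projective} if $[m,-]_\cV$ is cocontinuous, and a \emph{$\cV$-progenerator} if it is also conservative. We write $\lmod{B}{\cV}$ for left $B$-modules in $\cV$, and $\rmod{B}{\cC}$ for right $B$-modules in $\cC$.

\begin{lemma}\label{lem:morita}
Let $B$ be an algebra in $\cV$. The following statements and their mirror images hold.
\begin{enumerate}
\item Evaluation at $B$ is an equivalence $\Fun_\cV(\lmod{B}{\cV},\cC)\simeq\rmod{B}{\cC}$, with inverse $c\mapsto c\ot_B-$.
\item We have $\cC\bt_\cV\rmod{B}{\cV}\simeq\rmod{B}{\cC}$, and $c\bt B$ corresponds to the free module $c\ot B$.
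\item Suppose that dualizable objects generate $\cV$ under colimits. If $m$ is $\cV$-projective, the canonical map
\begin{equation}\label{eq:proj}
[m,n]_\cV\ot X\longrightarrow[m,n\ot X]_\cV
\end{equation}
is invertible for all $n$ and $X$. If $m$ is a progenerator, then $[m,-]_\cV$ gives an equivalence $\cC\simeq\lmod{\iEnd_\cV(m)}{\cV}$ of $\cV$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A module $N$ is the coequalizer of $B\ot B\ot N\rightrightarrows B\ot N$. Hence $G(N)\cong G(B)\ot_BN$ for every $\cV$-linear $G$. Conversely $c\ot_BB\cong c$.

(2) A functor from the relative tensor product to $\cE$ is a $\cV$-linear functor $\rmod{B}{\cV}\to\Fun(\cC,\cE)$. By the mirror image of (1), this is a functor $\Psi:\cC\to\cE$ with an associative unital action $\Psi(-\ot B)\to\Psi$. Restriction to free modules identifies functors $\rmod{B}{\cC}\to\cE$ with the same data. Indeed, by the presentation used in (1), its inverse sends $\Psi$ to the functor $c\mapsto\operatorname{coeq}(\Psi(c\ot B)\rightrightarrows\Psi(c))$.

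(3) For dualizable $X$, the map \eqref{eq:proj} is invertible by adjunction. Both sides are cocontinuous in $X$, so it is always invertible. Thus $[m,-]_\cV$ is $\cV$-linear, with monad $\iEnd_\cV(m)\ot-$. A conservative cocontinuous right adjoint is monadic by Beck's theorem.
\end{proof}

\subsection{The reflection equation algebra}

From now on $\cA$ is rigid, with duality maps $\ev_V:V^*\ot V\to\un$ and $\coev_V:\un\to V\ot V^*$. The reflection equation algebra \cite{Ma,Ly} is the coend $\F=\int^VV^*\ot V$ over compact objects. Its unit is the component $V=\un$, its counit $\epsilon$ is given by the maps $\ev_V$, and its product is induced by
\[
\sigma_{V^*\ot V,W^*}:V^*\ot V\ot W^*\ot W\longrightarrow(V\ot W)^*\ot V\ot W.
\]

\begin{lemma}\label{lem:F}
For every right $\cA$-module category $\cC$ we have $\Refl(\cC)\cong\rmod{\F}{\cC}$, naturally in $\cC$.
\end{lemma}

\begin{proof}
A map $a:m\ot\F\to m$ is a dinatural family of maps $m\ot V^*\ot V\to m$. Write these as $\ev_V\circ\, e_{V^*}$. This identifies $a$ with a natural endomorphism $e_X$ of $m\ot X$, first for compact $X$ and then, by filtered colimits, for all $X$. A morphism of $\cC$ commutes with $a$ exactly when it commutes with $e$. The map $a$ is unital exactly when $e_\un=\id$.

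For associativity, put $X=W^*$, $Y=V^*$ and $s=\sigma_{Y\ot V,X}=\sigma_{Y,X}\sigma_{V,X}$. On $m\ot Y\ot V\ot X\ot W$, multiplying and then acting gives $\ev_{V\ot W}e_{X\ot Y}\,s$. Acting twice gives
\[
\ev_We_X\ev_Ve_Y=\ev_{V\ot W}e_X\,s\,e_Y=\ev_{V\ot W}\bigl(e_X\,\sigma_{Y,X}\,e_Y\,\sigma_{Y,X}^{-1}\bigr)s.
\]
The first equality is naturality of $\sigma$ with respect to $\ev_V$. The second holds because $e_Y$ commutes with $\sigma_{V,X}$. So $a$ is associative exactly when \eqref{eq:refl} holds.

If $e$ is invertible, then \eqref{eq:refl} forces $e_\un=\id$. Conversely, suppose $e_\un=\id$. For compact $X$, naturality of $e$ and \eqref{eq:refl} give
\begin{align*}
\coev_X&=e_X\circ\bigl(\sigma_{X^*,X}\,e_{X^*}\,\sigma_{X^*,X}^{-1}\coev_X\bigr),\\
\ev_X\sigma_{X,X^*}&=\bigl(\ev_Xe_{X^*}\,\sigma_{X,X^*}\bigr)\circ e_X.
\end{align*}
Both $\coev_X$ and $\ev_X\sigma_{X,X^*}$ are duality maps. Transposing the bracketed terms therefore gives a right and a left inverse of $e_X$.
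\end{proof}

In particular, each object $n$ of a braided module category carries a right action $a_n:n\ot\F\to n$, natural in $n$.

\begin{corollary}\label{cor:action}
There is an equivalence of $\cA$-modules $\cU\simeq\lmod{\F}{\cA}$, under which $j$ is the free module functor and $a_{\un_\cU}$ is the product of $\F$. In any right $\cU$-module,
\[
n\odot X\cong n\ot_\F X.
\]
The quotient map $n\ot X\to n\odot X$ is obtained by applying $n\odot-$ to the action map $jX=\F\ot X\to X$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:cut} and Lemma~\ref{lem:F}, the $\cA$-module $\cU$ corepresents $\cC\mapsto\rmod{\F}{\cC}$. So does $\lmod{\F}{\cA}$, by Lemma~\ref{lem:morita}(1). The Yoneda lemma gives the equivalence. Now apply Lemma~\ref{lem:morita}(1) to the functor $n\odot-$.
\end{proof}

The \emph{field goal transform} $\tau_X:X\ot\F\to\F\ot X$ is induced by
\begin{equation}\label{eq:tau}
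X\ot V^*\ot V\xrightarrow{\ \sigma_{X,V^*}\ }V^*\ot X\ot V\xrightarrow{\ \sigma_{V,X}^{-1}\ }V^*\ot V\ot X.
\end{equation}
It is natural in $X$, and the hexagon axioms give $\tau_{X\ot Y}=(\tau_X\ot Y)(X\ot\tau_Y)$. Since $\ev_V\sigma_{V^*,X}=\ev_V\sigma_{V,X}^{-1}$ on $V^*\ot X\ot V$, axiom \eqref{eq:braid} transposes to
\begin{equation}\label{eq:a}
a_{n\ot X}=(a_n\ot X)(n\ot\tau_X).
\end{equation}
Let $X\in\cU$ have action map $\lambda:\F\ot X\to X$. Apply naturality of $a$ to $\lambda$, use \eqref{eq:a} with $n=\F$, and restrict along the unit of $\F$. We obtain
\begin{equation}\label{eq:goal}
a_X=\lambda\circ\tau_X.
\end{equation}
With Corollary~\ref{cor:action}, this computes the stacking product: $X\odot Y=X\ot_\F Y$, for the right action \eqref{eq:goal}.

\subsection{Moment maps}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
(1) Put $C=\iEnd_\cA(m)$, and let $\mu_m:\F\to C$ be the homomorphism corresponding to the action $a_m$. Naturality of $a$ along the evaluation $m\ot C\to m$, combined with \eqref{eq:a}, is adjoint to \eqref{eq:moment}.

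By Theorem~\ref{thm:modules}, $\cM$ is a $\cU$-module. Since $m\ot-=(m\odot-)\circ j$, the object of $\cA$ underlying $[m,n]_\cU$ is $[m,n]_\cA$, and the two evaluation maps differ by the quotient map of Corollary~\ref{cor:action}. Hence the product $C\ot_\F C\to C$ of $\iEnd_\cU(m)$ is induced by that of $C$. Its unit $\F\to C$ is adjoint to the quotient map $m\ot\F\to m\ot_\F\F=m$, which is $a_m$. So $\iEnd_\cU(m)$ is the algebra $C$, with $\F$ acting through $\mu_m$.

(2) The forgetful functor $\cU\to\cA$ is conservative and cocontinuous. So $[m,-]_\cU$ has either property exactly when $[m,-]_\cA$ does. The dualizable objects $jV$, with $V$ compact, generate $\cU$. Lemma~\ref{lem:morita}(3) for $\cV=\cU$ now gives the equivalence.

(3) The action on $\lmod{C}{\cU}$ is $N\mapsto N\odot X$. It is computed by Corollary~\ref{cor:action} and \eqref{eq:goal}.

For the converse, let $N$ be a $B$-module with action $\lambda$. Restriction along $\mu$ makes $N$ an object of $\cU$, with $a_N=\lambda(\mu\ot N)\tau_N$. This map is $B$-linear, since by \eqref{eq:moment}
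\begin{align*}
a_N(\lambda\ot\F)&=\lambda\circ\bigl(\mult(\mu\ot B)\tau_B\ot N\bigr)\circ(B\ot\tau_N)\\
&=\lambda\circ\bigl(\mult(B\ot\mu)\ot N\bigr)\circ(B\ot\tau_N)=\lambda(B\ot a_N).
\end{align*}
Its transposes $e_{N,X}$ are therefore $B$-linear too. They satisfy the axioms of a braiding because they do so in $\cU$. By Theorem~\ref{thm:modules} and Corollary~\ref{cor:action}, $\cU$ acts on $\lmod{B}{\cA}$ as in (3). The functor $[B,-]_\cA$ is the forgetful functor, so $B$ is a progenerator. Finally $a_B=\mult(B\ot\mu)$ by \eqref{eq:moment}, so $\mu_B=\mu$.
\end{proof}

By \eqref{eq:goal}, the identity of $\F$ satisfies \eqref{eq:moment}, and hence so does the map from $\F$ to any quotient algebra. This covers the quantum conjugacy classes used in \cite{BBJ2}. In general, however, the condition cannot be omitted.

\begin{example}\label{ex:central}
Let $\cA=\operatorname{Rep}\mathbb G_m$ be the symmetric category of $\mathbb Z$-graded vector spaces. Then $\F=k[t^{\pm1}]$ lies in degree zero and $\tau$ is the flip, so \eqref{eq:moment} says that $\mu(t)$ is central. Take $B=\operatorname{Mat}_2(k)$ in degree zero and $\mu(t)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $N=k^2$ and $X=\F/(t-1)$, the space $N\ot_\F X$ is one-dimensional, so it has no $B$-module structure.
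\end{example}

\section{Marked points, closed surfaces and Hamiltonian reduction}

\subsection{The punctured surface}

\begin{lemma}\label{lem:handles}
The object $\cO_{S^\circ}$ is an $\cA$-progenerator of $\int_{S^\circ}\cA$.
\end{lemma}

\begin{proof}
The functor $X\mapsto X\ot\cO_{S^\circ}$ is push-forward along the embedding of a disc, and $S^\circ$ is obtained from a disc by attaching $1$-handles. So it suffices to show, for a single handle $H$, that $\int_\Sigma\cA\to\int_{\Sigma\cup H}\cA$ has a conservative cocontinuous right adjoint.

The two ends of $H$ make $\int_H\cA\simeq\cA$ a left module over $\cV=\cA\bt\cA$. Acting on $\cO_H$ is the tensor product functor $T:\cV\to\cA$. It is essentially surjective, so its right adjoint $T^R$ is conservative. It preserves compact objects, so $T^R$ preserves filtered colimits. The canonical map $(\un\bt X)\ot T^R(\un)\to T^R(X)$ is invertible for dualizable $X$, and hence, by filtered colimits, for all $X$. Thus $T^R$ is cocontinuous, and $\cO_H$ is a $\cV$-progenerator.

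By excision and Lemma~\ref{lem:morita}(2),(3), $\int_{\Sigma\cup H}\cA$ is the category of $\iEnd_\cV(\cO_H)$-modules in $\int_\Sigma\cA$, and push-forward is the free module functor. Its right adjoint is the forgetful functor.
\end{proof}

\subsection{Gluing in the marked disc}

Put $B=\iEnd_\cU(\cO_{S^\circ})$. As in the proof of Theorem~\ref{thm:moment}, the algebra in $\cA$ underlying $B$ is $A_{S^\circ}$, and $\cO_{S^\circ}$ is a $\cU$-progenerator. The unit of $B$ is the homomorphism $\mu:\F\to A_{S^\circ}$ of the introduction. It is adjoint to $a_{\un_\cU}\odot\cO_{S^\circ}$, the transpose of the monodromy around $x$.

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
Lemma~\ref{lem:morita}(3) gives $\int_{S^\circ}\cA\simeq\rmod{B}{\cU}$. By \eqref{eq:excision} and Lemma~\ref{lem:morita}(2), for every $\cM$,
\begin{equation}\label{eq:main}
\int_{(S,x)}(\cA,\cM)\simeq\rmod{B}{\cM},\qquad i_{x*}m=m\odot B=m\ot_\F A_{S^\circ}.
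\end{equation}
Put $C=\iEnd_\cU(m)$.

(1) Since $i_{x*}m$ is a free module,
\[
\End(i_{x*}m)=\Hom_\cM(m,m\odot B)=\Hom_\cU\bigl(\un_\cU,[m,m\odot B]_\cU\bigr).
\]
This proves the first formula. Since $\un_\cU$ is the free $\F$-module on $\un$, we also have $A_{S^\circ}\red m=\Hom_\cU(\un_\cU,C\odot B)$. The product on this space is the one induced by the products of $C$ and $B$:
\[
h'\cdot h=(\mult\odot\mult)\circ(C\odot h'\odot B)\circ h.
\]
The map $C\odot B\to[m,m\odot B]_\cU$ of \eqref{eq:proj} sends $h$ to the $B$-linear extension of
\[
m\xrightarrow{\ m\odot h\ }m\odot C\odot B\longrightarrow m\odot B.
\]
This assignment is an algebra homomorphism, because the action of $C$ on $m$ is associative and unital.

If $m$ is $\cA$-projective, then it is $\cU$-projective, and \eqref{eq:proj} is invertible. If $m$ is compact, then so are the objects $m\ot V$ for compact $V$, and so $[m,-]_\cU$ preserves filtered colimits. In that case \eqref{eq:proj} is invertible for every filtered colimit of dualizable objects.

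(2) By Theorem~\ref{thm:moment}, $\cM\simeq\lmod{C}{\cU}$ as a $\cU$-module. A right $B$-module in this category is a $(C,B)$-bimodule in $\cU$.

(3) The group of orientation-preserving diffeomorphisms of $S$ that fix $D_x$ pointwise has contractible components \cite{Gr}, so it is equivalent to the mapping class group. By functoriality it acts on the left $\cU$-module $\int_{S^\circ}\cA$ and fixes $\cO_{S^\circ}$ coherently. It therefore acts on $B$ by algebra automorphisms, and hence on $A_{S^\circ}\red m$.

Both \eqref{eq:main} and the homomorphism in (1) are natural in the pair $(\int_{S^\circ}\cA,\cO_{S^\circ})$. So that homomorphism is equivariant, and we have isomorphisms $g_*i_{x*}m\cong i_{x*}m$ compatible with composition in $g$. Applying $g_*$ to morphisms now gives the required $g$-semilinear isomorphisms $\Gamma(n)\to\Gamma(g_*n)$.
\end{proof}

The balancing was used only to define the integrals over oriented surfaces. For framed surfaces and framed diffeomorphisms the same argument applies without it.

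\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Take $\cM=\int_{\mathbb C}\cA=\cA$ and the progenerator $m=\un$. By excision, the right side of \eqref{eq:excision} is $\int_S\cA$, and $i_{x*}\un=\cO_S$. The loop $\nu$ contracts in $\mathbb C$, so $e_{\un,X}=\id$ and $\mu_\un=\epsilon$. Finally $\un\ot_\F A_{S^\circ}=A_{S^\circ}/\mu(\ker\epsilon)A_{S^\circ}$.
\end{proof}

\begin{example}\label{ex:hom}
Let $\cA=\operatorname{Rep}\mathbb G_m$ with trivial balancing, and let $S$ be the sphere. Then $S^\circ$ is a disc, and $A_{S^\circ}=k=\F/(t-1)$. Take $\cM=\cU$ and the compact object $m=\F\oplus k$ in degree zero. As $\Hom_\F(k,\F)=0$, we have $\iEnd_\cA(m)\cong\F\oplus k\oplus k$ as an $\F$-module. So $A_{S^\circ}\red m$ has dimension $3$. On the other hand,
\[
\End(i_{x*}m)\cong\Hom_\F(\F\oplus k,\,k^2)
\]
has dimension $4$. The Hom formula quoted in \cite[Proposition 5.5]{BBJ2} requires a rigid tensor category, and here the compact object $k\in\cU$ has no dual.
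\end{example}

\subsection{Several marked points}\label{sec:several}

Mark $x_1,\dots,x_r$ by $\cM_1,\dots,\cM_r$, and let $S^\circ$ be the complement of these points. It is obtained from $r$ discs by attaching $1$-handles. So the proof of Lemma~\ref{lem:handles} shows that $\cO_{S^\circ}$ is an $\cA^{\bt r}$-progenerator, and $A_{S^\circ}$ is now an algebra in $\cU^{\bt r}\simeq\lmod{\F^{\bt r}}{\cA^{\bt r}}$.

The proof of Theorem~\ref{thm:glue} then applies with $\cA^{\bt r}$, $\cU^{\bt r}$, $\F^{\bt r}$ and $\cM_1\bt\cdots\bt\cM_r$ in place of $\cA$, $\cU$, $\F$ and $\cM$. In particular, if $\cM_i=\lmod{C_i}{\cA}$, the marked surface is assigned the category of $(C_1\bt\cdots\bt C_r,\,A_{S^\circ})$-bimodules in $\cU^{\bt r}$. In part (3), the diffeomorphisms may also permute discs that carry the same category and the same object.

\end{document}
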